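\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\begin{document}
\title{Counting Birch partitions with a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hell proved that the number of Birch partitions into $k\ge2$ blocks is even,
and that it is at least $k!$ unless it is zero. We give a short,
self-contained proof. Evenness comes from a single double count, valid for
all $k$ and in all dimensions, and the lower bound from inserting one block at
a time. We deduce Hell's results on the number of Tverberg partitions. With
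signs, the same count shows that the number of Birch partitions is divisible
by $2^{k-\lfloor\log_2(k+1)\rfloor}$.
\end{abstract}

\section{Introduction}

In 1959 Birch~\cite{birch} proved the following theorem.

\begin{theorem}
Any $3N$ points in the plane can be grouped into $N$ triples whose convex
hulls share a point.
\end{theorem}

Hell~\cite{hell-birch} studied how many such groupings there are, in any
dimension, once the shared point is prescribed.

\begin{definition*}
Let $X\subset\R^d$ have $k(d+1)$ points, and let $z\in\R^d$. A \emph{Birch
partition of $X$ for $z$} is an unordered partition of $X$ into $k$ blocks of
size $d+1$ such that $z$ lies in the convex hull of every block. We write
$B_z(X)$ for the number of these partitions.
\end{definition*}

When no point is named, $z$ is the origin. A set is \emph{in general position}
if any $d+1$ or fewer of its points are affinely independent. We say that $X$
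is in general position \emph{with respect to $z$} if $z\notin X$ and
$X\cup\{z\}$ is in general position. The purpose of this note is a simpler
proof of the main theorem of~\cite{hell-birch}.

\begin{theorem}[Hell]\label{thm-birch}
Let $d\ge1$ and $k\ge2$, and suppose that the $k(d+1)$-element set
$X\subset\R^d$ is in general position with respect to the origin. Then
\begin{enumerate}[\rm i)]
\item $B_0(X)$ is even;
\item if $B_0(X)>0$, then $B_0(X)\ge k!$.
\end{enumerate}
\end{theorem}

The earlier proofs of i) known to us deal with $k=2$, and larger $k$ is
reached by induction. Hell starts from the lemma that $d+2$ points span either
zero or two simplices containing the origin. He then moves the points of $X$
one by one, and distinguishes four cases whenever a hyperplane is crossed.
Fulek, G\"artner, Kupavskii, Valtr and Wagner~\cite{crossing} prove the case
$k=2$ as their \emph{parity lemma}. They read the lemma on $d+2$ points as a
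cocycle condition, write the cocycle as a sum of elementary coboundaries, and
check that adding one summand preserves the parity. Another arXiv version of
their paper argues with vertex degrees in an auxiliary graph. Via Gale
duality, the case $k=2$ is also related to the path-following arguments of
Burton~\cite{burton} for complementary vertices of simple polytopes, and of
Edmonds and Sanit\`a~\cite{edmonds} for room partitions.

Our proof of i) needs no deformation, auxiliary graph or induction. We draw a
ray from the origin and count the partitions in which each block has a marked
facet pierced by the ray. Modulo~$2$ their number is $B_0(X)$. It is also a
multiple of $k!$, because the $k$ vertices opposite the marked facets can be
permuted freely.

To our knowledge this double count is new, but its surroundings are not.
Testing membership by the parity of ray crossings is folklore, and it is a
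geometric form of the coboundary representation in~\cite{crossing}. That paper
also settles $d=k=2$ by exchanging two suitable points. The idea of deriving
ii) from i) by splitting the union of two blocks in a second way is Hell's; we
recast it as one injection.

Hell's application concerns Tverberg's extension~\cite{tverberg} of Birch's
theorem.

\begin{theorem}[Tverberg]\label{thm-tverberg}
For $d\ge1$ and $q\ge2$, every set of $(d+1)(q-1)+1$ points in $\R^d$ has a
partition into $q$ blocks whose convex hulls share a point.
\end{theorem}

Let $T(X)$ be the number of these unordered \emph{Tverberg partitions} of $X$.
Sierksma's conjecture predicts $T(X)\ge((q-1)!)^d$. Topological methods gave
lower bounds for primes $q$ (Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{vz}), for
prime powers (Hell~\cite{hell-prime}), and recently for all $q\ge3$
(M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c~\cite{bb}). The first non-trivial
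bound for arbitrary $q$ was obtained in~\cite{hell-birch} from
Theorem~\ref{thm-birch}. To state it, call $X$ \emph{generic} if pairwise
disjoint non-empty sets $A_1,\dots,A_r\subseteq X$ always satisfy
\begin{equation}\label{eq-generic}
\aff A_1\cap\dots\cap\aff A_r\ne\emptyset
\quad\Longrightarrow\quad
\sum_{i=1}^r\bigl(d+1-|A_i|\bigr)\le d .
\end{equation}

\begin{theorem}[Hell]\label{thm-count}
Let $d\ge1$ and $q\ge2$, and let $X\subset\R^d$ have $(d+1)(q-1)+1$ points.
\begin{enumerate}[\rm i)]
\item If $X$ is generic and $q>d+1$, then $T(X)$ is even.
\item If $q\ge d$, then $T(X)\ge(q-d)!$.
\end{enumerate}
\end{theorem}

In~\cite{hell-birch} both parts are stated for sets in general position.
Part~ii) needs no such assumption. Part~i) needs more than general position as
defined above, see Remark~\ref{rem-generic}; Hell's later
paper~\cite{hell-constraints} also uses a stronger notion.

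Section~\ref{sec-birch} contains the whole proof of Theorem~\ref{thm-birch}
and relies on no outside result. Theorem~\ref{thm-count} is deduced in
Section~\ref{sec-tverberg}, and Section~\ref{sec-further} refines the double
count.

\section{On the number of Birch partitions}\label{sec-birch}

For $d=1$, a Birch partition exists only if exactly $k$ points are positive.
The $k$ negative points can then be handed out to them in $k!$ ways. In higher
dimensions, the simplices pierced by a ray take the place of the positive
points.

Let $X$ be as in Theorem~\ref{thm-birch}. Fix a ray $R$ from the origin that
lies in none of the finitely many proper linear subspaces spanned by $d-1$
points of~$X$. Call a $d$-element set $A\subset X$ \emph{pierced} if $R$ meets
$\conv A$. For a $(d+1)$-element set $F\subset X$, let $c(F)$ be the number of
pierced subsets of $F$.

\begin{lemma}\label{lem-ray}
The number $c(F)$ is odd if and only if $0\in\conv F$.
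\end{lemma}

\begin{proof}
By general position, $\conv F$ is a $d$-simplex and none of its facet
hyperplanes contains the origin. So $R$ meets each of these hyperplanes at
most once, and transversally. By its choice, $R$ misses all faces of dimension
at most $d-2$. Hence $c(F)$ is the number of times that $R$ enters or leaves
the simplex. Since $R$ ends up outside, this number is odd exactly when $R$
starts inside.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-birch}]
i) A \emph{marked partition} is an unordered partition of $X$ into $k$ blocks
of size $d+1$, together with a choice of one pierced subset in each block. We
count marked partitions in two ways.

Choose the blocks $F_1,\dots,F_k$ first. They can be marked in
$c(F_1)\cdots c(F_k)$ ways, and by Lemma~\ref{lem-ray} this product is odd
exactly when the blocks form a Birch partition.

Choose the marks first. Any $k$ pairwise disjoint pierced sets leave $k$
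points of $X$ unused, and these can be handed out, one to each set, in $k!$
ways.

So if $M$ is the number of unordered families of $k$ pairwise disjoint pierced
sets, then
\[
B_0(X)\;\equiv\;\sum_{\{F_1,\dots,F_k\}}c(F_1)\cdots c(F_k)
\;=\;k!\,M\;\equiv\;0\pmod 2 .
\]

ii) Let $F$ be a block of a Birch partition of $X$. Then
$B_0(X\setminus F)>0$, so by induction from the trivial case $k=1$ it suffices
to show that
\[
B_0(X)\;\ge\;k\cdot B_0(X\setminus F).
\]
A Birch partition $\mathcal P$ of $X\setminus F$ yields Birch partitions of
$X$ in $k$ ways. We can add $F$ as a new block. Or we can pick one of the
$k-1$ blocks $G$ of $\mathcal P$ and replace it by the two blocks of a Birch
partition of $F\cup G$ other than $\{F,G\}$. Such a partition exists by i),
and both of its blocks meet $F$.

The result determines $\mathcal P$ and the option taken. If $F$ is a block,
delete it to recover $\mathcal P$. Otherwise, merge the two blocks that meet
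$F$ and delete the points of $F$ to recover $G$ and $\mathcal P$. Thus all
$k\cdot B_0(X\setminus F)$ results are distinct.
\end{proof}

\begin{remark}
Although $k!$ divides the number of marked partitions, it need not divide
$B_0(X)$. Let $X$ be the vertex set of a regular $9$-gon centred at the
origin. Its nine rotations permute the Birch partitions, and only the
partition into equilateral triangles is fixed by all of them. Hence
$B_0(X)\equiv1\pmod 3$.
\end{remark}

\section{On the number of Tverberg partitions}\label{sec-tverberg}

We follow Hell's reduction to Birch partitions. He quotes the structure of
Tverberg partitions from Sch\"oneborn and Ziegler~\cite{sz}; we derive what is
needed from~\eqref{eq-generic}.

A generic set is in general position: apply~\eqref{eq-generic} to one point
and a set of at most $d$ others. Generic sets are also dense, by a standard
dimension count (compare~\cite{bb}). Indeed, suppose that $z\in\aff A_i$ for
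all $i$. Then some point of each $A_i$ is an affine combination of $z$ and the
other points of $A_i$, so it is described by $|A_i|-1$ coefficients in place
of $d$ coordinates. Recording $z$ takes $d$ further parameters. If
$\sum_i(d+1-|A_i|)>d$, this makes fewer than $d|X|$ parameters in total. Hence
the non-generic configurations lie in finitely many polynomial images of
spaces of smaller dimension, and have measure zero.

Call a block \emph{small} if it has at most $d$ points.

\begin{lemma}\label{lem-small}
Let $X$ be a generic set of $(d+1)(q-1)+1$ points in $\R^d$. Let
$S_1,\dots,S_s$ be the small blocks of a Tverberg partition, let $z$ be a
common point of their convex hulls, and put
$Y=X\setminus(S_1\cup\dots\cup S_s)$. Then $1\le s\le d$, and $Y$ consists of
$(q-s)(d+1)$ points in general position with respect to $z$. Exactly $B_z(Y)$
Tverberg partitions have $S_1,\dots,S_s$ as their small blocks, where
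$B_z(\emptyset)=1$.
\end{lemma}

\begin{proof}
For any Tverberg partition $\{F_1,\dots,F_q\}$, the numbers $d+1-|F_i|$ add up
to~$d$. None is negative, or the remaining blocks would
violate~\eqref{eq-generic}. So there are between $1$ and $d$ small blocks, all
other blocks have $d+1$ points, and $\sum_j(d+1-|S_j|)=d$.

By this equality and~\eqref{eq-generic}, the convex set $K=\bigcap_j\conv S_j$
misses the affine hull of any $d$ or fewer points of $Y$. Hence $Y$ is in
general position with respect to $z\in K$. Moreover, $K$ misses the boundary
of every $d$-simplex spanned by $Y$, so such a simplex meets $K$ if and only
if it contains $z$. Therefore the ways of completing $S_1,\dots,S_s$ are
precisely the Birch partitions of $Y$ for $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Let $X$ be generic, and sort its Tverberg partitions into classes according to
their small blocks. If $q>d+1$, then always $q-s\ge2$, and every class has
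even size by Lemma~\ref{lem-small} and Theorem~\ref{thm-birch}. This proves
i). By Theorem~\ref{thm-tverberg} there is at least one class. Its size is at
least $(q-s)!\ge(q-d)!$, by Theorem~\ref{thm-birch} if $q-s\ge2$ and trivially
otherwise.

An arbitrary $X$ is a limit of generic sets, labelled by the points of $X$.
Along a subsequence they all have the same Tverberg partitions, and by
compactness these are Tverberg partitions of $X$. This proves ii).
\end{proof}

\begin{remark}\label{rem-generic}
General position alone does not give i). Let $d=2$ and $q=4$, and place ten
points on the rays from the origin at the angles
\[
0^\circ,\,180^\circ,\quad 40^\circ,\,220^\circ,\quad 140^\circ,\,320^\circ,
\quad 200^\circ,\,340^\circ,\quad 89^\circ,\,91^\circ .
\]
Choose their distances so that no three points are collinear, and so that
three lines spanned by disjoint pairs can meet only at the origin. Almost
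every choice works, since a spanned line that misses the origin turns when one
of its two points slides along its ray.

Every Tverberg partition has a singleton block or two blocks of size two, so
its common point $z$ is unique. For fixed $z\ne0$, these partitions consist of
$\{z\}$, or of the two segments crossing at $z$, together with a Birch
partition for $z$ of the other nine or six points. Their number is even by
Theorem~\ref{thm-birch}.

No point has its angle in $[269^\circ,271^\circ]$. Exchanging the points at
$89^\circ$ and $91^\circ$ is therefore an involution on the partitions with
$z=0$, and a block containing both points has size at least four. So the
involution fixes just one partition, formed by the three opposite pairs and
the remaining four points. Hence $T(X)$ is odd.
\end{remark}

\section{Further directions}\label{sec-further}

Counting crossings with signs turns the congruence of Section~\ref{sec-birch}
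into an identity. For a pierced set $A$ and $x\in X\setminus A$, put
$\varepsilon(A,x)=1$ if $x$ and the origin lie on the same side of $\aff A$,
and $\varepsilon(A,x)=-1$ otherwise.

\begin{proposition}
For $X$ as in Theorem~\ref{thm-birch},
\begin{equation}\label{eq-per}
B_0(X)=\sum_{\{A_1,\dots,A_k\}}
\per\bigl(\varepsilon(A_i,x_j)\bigr)_{i,j=1}^k ,
\end{equation}
where $\per$ is the permanent, the sum runs over the families of $k$ pairwise
disjoint pierced sets, and $x_1,\dots,x_k$ are the points left unused.
Consequently $2^{k-\lfloor\log_2(k+1)\rfloor}$ divides $B_0(X)$.
\end{proposition}

\begin{proof}
The ray leaves $\conv(A\cup\{x\})$ through the facet $\conv A$ if
$\varepsilon(A,x)=1$, and enters there otherwise. So the signs of the pierced
subsets of a block add up to $1$ if its convex hull contains the origin, and
to $0$ if not. Multiply over the blocks, sum over all partitions, and collect
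the terms with the same marks. This gives~\eqref{eq-per}.

The divisibility is a known property of permanents of $\pm1$ matrices
(Kr\"auter and Seifter~\cite{ks}). To see it, write each entry as $1-2\eta$
with $\eta\in\{0,1\}$ and expand. The permanent becomes an integer combination
of the numbers $2^{k-m}m!$ with $0\le m\le k$. By Legendre's formula, the
exponent of $2$ in $2^{k-m}m!$ is $k$ minus the binary digit sum of $m$. This
digit sum is at most $\lfloor\log_2(k+1)\rfloor$.
\end{proof}

For $k=2^t-1$ the exponent cannot be raised in general, as the value $k!$ in
dimension one shows. We close with two questions.

\begin{problem}
For given $k\ge3$ and $d\ge2$, what is the greatest common divisor of the
numbers $B_0(X)$, taken over all $X$ as in Theorem~\ref{thm-birch}?
\end{problem}

\begin{problem}
Hell~\cite{hell-birch} conjectured the upper bound $B_0(X)\le(k!)^d$.
Can~\eqref{eq-per}, with a well-chosen ray, be used to bound $B_0(X)$ from
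above?
\end{problem}

\end{document}
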